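# Transport plans for the Connes and Carlen–Maas distances: Wasserstein metrics of every order on von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noncommutative Wasserstein distances have been defined by transport plans, by Lipschitz observables, and by a least action principle. We show that the three constructions give the same metric when the first two are applied to many copies of the states. This holds for every order $1\le p<\infty$ and all normal states of any von Neumann algebra, with the geometry given by commutators with possibly unbounded operators. In particular we obtain transport-plan formulas for Connes' spectral distance, for the quantum $W_1$ distance, and for the metrics of Carlen–Maas and Maas. As applications, we disprove the Pythagoras equality for pure states of products of spectral triples, and we characterize tensor-stable entropic curvature bounds and Talagrand inequalities by Lipschitz observables.

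## 1. Introduction

Classical optimal transport has three equivalent descriptions: by plans, by duality, and by least action. Their noncommutative versions have developed as separate theories, with few links between them [1].

**Transport plans.** Biane and Voiculescu [2] obtained metrics on tracial states. Duvenhage [3] obtained a metric of order 2 on the faithful normal states of a finitely generated von Neumann algebra. He asked how to treat other orders and unbounded operators. Two further order-2 constructions were recently shown to satisfy the triangle inequality: the De Palma–Trevisan divergence, by Wirth [4], and separable transport with the Hilbert–Schmidt cost, by Miller [5]. The order-$p$ divergences of [6] can violate it. Building on [7], Gao, Ji and Yu [8] proved that in dimension at least 3 no fixed cost operator makes the optimal cost over bipartite couplings, or its square root, a metric. They leave open what should replace that formulation.

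**Lipschitz observables.** Connes' distance [9] and the quantum $W_1$ distance [10] are metrics of order 1. Martinetti [11] asked whether Connes' distance is an infimum, for instance over couplings as in [2]. The known answer [12] is a Beckmann formula, which does not involve plans.

**Least action.** The metrics of Maas [13], Carlen–Maas [14, 15] and Chen–Georgiou–Tannenbaum [16] support gradient flows and curvature bounds. In finite dimensions they have Hamilton–Jacobi duals [17, 18, 19]. To my knowledge, no formula by transport plans was known for them.

**What is new.** We attach to each transport plan a *range*, a noncommutative version of the largest distance over which it moves mass. Theorem 1 identifies four quantities:

- the least range needed to transport $\mu^{\otimes n}$ to $\nu^{\otimes n}$, divided by $n^{1/p}$, as $n\to\infty$;
- the Lipschitz-dual distance between $\mu^{\otimes n}$ and $\nu^{\otimes n}$, in the same limit;
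- a single-copy Benamou–Brenier infimum;
- a single-copy Hamilton–Jacobi supremum.

For suitable geometric data their common value is the classical $W_p$, Connes' distance, the quantum $W_1$ distance, or any of the least action metrics above. We thus get transport-plan metrics with the features asked for in [3]. They differ from the metric of [3], whose geometry is given by coordinates instead of commutators. Section 8 contains the applications.

The transport-plan formula is asymptotic. For connected finite-dimensional systems it is a sharp threshold in trace distance. In general, the optimal plans are only shown to match the marginals in the sense of the law of large numbers.

**Borrowed ideas.** The passage between $W_2$ and tensor powers is inspired by Gozlan [20]. Our plans are the free couplings of [2] without traces, and they are glued by uniqueness of the GNS representation. The range combines finite propagation, as in [21], with Davies' exponential weights. We also use mean-field observables [22], and polarity for matrix convex sets in the style of Effros and Winkler.

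## 2. Setting and main theorem

Fix $1\le p<\infty$ and let $1/p+1/q=1$. All functionals are normal. Inner products are linear in the second variable. We write $x^{(i)}$ for $x$ acting on the $i$-th tensor factor, and $\bar x=\frac1n\sum_i x^{(i)}$. Identity factors are often omitted.

### Geometry

Let $M\subset B(\mathcal H)$ be a von Neumann algebra. Let $D_1,\dots,D_k$ be symmetric operators preserving a dense subspace $\mathcal D$, and assume that every $\xi\in\mathcal D$ satisfies
$$\|D_{j_1}\cdots D_{j_m}\xi\|\le C_\xi^{m+1}m!$$
for all words in the $D_j$. This covers bounded operators, one arbitrary self-adjoint operator (with $\mathcal D$ the vectors of bounded spectral support), and the generators of a unitary Lie group representation. By Nelson's analytic vector theorem [23], each operator $\sum_{i,j}D_j^{(i)}\otimes w_{ij}$, with $w_{ij}$ Hermitian $r\times r$ matrices, is essentially self-adjoint on $\mathcal D^{\odot n}\odot\mathbb C^r$.

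Let $\mathrm{Lip}_n$ be the space of self-adjoint $F$ in the von Neumann algebra $M^{\otimes n}$ for which the commutators
$$\partial_{ij}F=\mathrm i[D_j^{(i)},F],$$
understood as forms on $\mathcal D^{\odot n}$, are bounded. Put $\partial_iF=(\partial_{ij}F)_{j\le k}$ and $\partial F=(\partial_iF)_{i\le n}$.

### Kinetic energy

Velocities will be observables of an auxiliary system. A *kinetic energy of order $p$* is a set $\mathcal V$ of tuples $(v,c)=(v_1,\dots,v_k,c)$ of Hermitian matrices, with $c\ge0$. The matrices in a tuple have the same size, which may vary with the tuple. We require:

- **(V1)** If $(v,c)\in\mathcal V$, then $(sv,|s|^pc)\in\mathcal V$ for all $s\in\mathbb R$.
- **(V2)** There is $K$ such that $\pm v_j\le K(1+c)$ for all $(v,c)\in\mathcal V$.
- **(V3)** For each basis vector $e_j\in\mathbb R^k$, some scalar tuple $(e_j,c_j)$ belongs to $\mathcal V$.

We always enlarge $\mathcal V$ by finite direct sums. The basic example is $\mathcal V_p=\{(v,|v|^p):v\in\mathbb R^k\}$.

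For bounded self-adjoint operators $x=(x_1,\dots,x_k)$ and $y$ on any Hilbert space, put $x\cdot v=\sum_jx_j\otimes v_j$ and define the relation
$$\mathsf H(x)\le y\quad:\Longleftrightarrow\quad x\cdot v\le y\otimes1+\tfrac1p\,1\otimes c\quad\text{for all }(v,c)\in\mathcal V .$$
For scalars, $\mathcal V_p$ and $p>1$, this says $|x|^q/q\le y$.

Consider families $X=(X_1,\dots,X_n)$ of self-adjoint $k$-tuples on $\mathcal H^{\otimes n}$. Let $\|X\|_n$ be the Minkowski functional of the set
$$\Big\{X:\ \text{there are } y_i \text{ with } \mathsf H(X_i)\le y_i \text{ and } \textstyle\sum_iy_i\le 1/q\Big\}.$$
For $F,h\in\mathrm{Lip}_n$ with $h$ positive and invertible, put
$$L_n(F)=\|\partial F\|_n,\qquad \ell_n(h)=\|h^{-1/2}(\partial h)h^{-1/2}\|_n .$$
Classically these are the Lipschitz constants of $F$ and $\log h$ for the $\ell^p$ product metric.

### The four quantities

**Transport plans.** Let $\alpha,\beta$ be positive functionals on $M^{\otimes n}$ of equal mass. A *plan* from $\alpha$ to $\beta$ consists of two normal unital representations $\pi_0,\pi_1$ on one Hilbert space and a vector $\Omega$, such that
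$$\alpha=\langle\Omega,\pi_0(\cdot)\Omega\rangle,\qquad \beta=\langle\Omega,\pi_1(\cdot)\Omega\rangle .$$
It has *range at most $R$* if, for every positive invertible $h\in\mathrm{Lip}_n$,
$$e^{-R\ell_n(h)}\pi_0(h)\le\pi_1(h)\le e^{R\ell_n(h)}\pi_0(h).\tag{1}$$
Let $T_n(\alpha,\beta)$ be the infimum of such $R\ge0$ over all plans. On a manifold this is exactly the classical $W_\infty$ (Section 8.1).

**Lipschitz duality.** For states on $M^{\otimes n}$, put
$$d_n(\alpha,\beta)=\sup\{\beta(F)-\alpha(F):L_n(F)\le1\}.$$

**Least action.** For a symmetric operator $G$ and a vector $\xi$ in its domain, put
$$J[G,\xi](f)=\mathrm i\langle G\xi,f\xi\rangle-\mathrm i\langle\xi,fG\xi\rangle .$$
Given $(v,c)\in\mathcal V$ of size $r$ and $\xi\in\mathcal D\odot\mathbb C^r$, define
$$\alpha=\langle\xi,\cdot\,\xi\rangle|_M,\qquad J=J\Big[\sum_jD_j\otimes v_j,\ \xi\Big]\Big|_M,\qquad E=\langle\xi,c\,\xi\rangle .$$
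We call $(\alpha,J,E)$ a *move*, with mass $\alpha$, flux $J$ and energy $E$. For $f\in\mathrm{Lip}_1$ we have $J(f)=\langle\xi,(\partial f\cdot v)\xi\rangle$. Moves form a convex cone, which is stable under $(\alpha,J,E)\mapsto(\alpha,sJ,|s|^pE)$.

A *flow* is a continuous piecewise affine curve of states $(\rho_t)_{0\le t\le1}$, with a move on each piece such that $\dot\rho_t=J$ and $\alpha\le\rho_t$. Its *action* is $\int E_t\,dt$. Its *length* $\int E_t^{1/p}dt$ is at most the $p$-th root of the action, and is invariant under piecewise affine changes of time. Put
$$W^{\rm dyn}(\mu,\nu)^p=\lim_{\varepsilon\downarrow0}\ \inf\Big\{\int_0^1E_t\,dt:\ \|\rho_0-\mu\|,\|\rho_1-\nu\|\le\varepsilon\Big\}.$$

**Hamilton–Jacobi duality.** A *subsolution* is a continuous piecewise affine curve $f:[0,1]\to\mathrm{Lip}_1$ with $\mathsf H(\partial f_t)\le-\dot f_t$ on each piece. Put
$$\tfrac1pW(\mu,\nu)^p=\sup\{\nu(f_1)-\mu(f_0): f\text{ a subsolution}\}.$$

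### The theorem

Call a sequence of states $\mu_n$ on $M^{\otimes n}$ *$\mu$-chaotic* if $\mu_n\big((\bar f-\mu(f))^2\big)\to0$ for every self-adjoint $f\in M$. This holds, for example, if $\|\mu_n-\mu^{\otimes n}\|\to0$. Also define
$$\mathrm{err}_n(r)=\inf\big\{\tfrac12\|\nu_n-\nu^{\otimes n}\|:\ T_n(\mu^{\otimes n},\nu_n)\le rn^{1/p}\big\}.$$

**Theorem 1.** *Let $\mu,\nu$ be normal states on $M$, and let $W=W(\mu,\nu)\in[0,\infty]$.*

*(a) $W=W^{\rm dyn}(\mu,\nu)$.*

*(b) $W=\lim_n n^{-1/p}d_n(\mu^{\otimes n},\nu^{\otimes n})=\sup_n n^{-1/p}d_n(\mu^{\otimes n},\nu^{\otimes n})$.*

*(c) For every $\mu$-chaotic $(\mu_n)$ and $\nu$-chaotic $(\nu_n)$,*
$$\liminf_n n^{-1/p}T_n(\mu_n,\nu_n)\ge W .$$
*For some such pair the limit exists and equals $W$.*

*(d) If $0\le r<W$, then $\mathrm{err}_n(r)\to1$. Suppose moreover that $\dim M<\infty$ and that only scalars satisfy $\partial f=0$. Then $W<\infty$, and $\mathrm{err}_n(r)\to0$ exponentially for every $r>W$.*

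By (b), $W$ is symmetric, vanishes on the diagonal, satisfies the triangle inequality, and dominates $d_1$. It is therefore a metric with values in $[0,\infty]$ whenever $\mathrm{Lip}_1$ separates normal states, in particular when the $D_j$ are bounded. By its definition, $W^p$ is jointly convex and weakly lower semicontinuous.

## 3. Two basic lemmas

**Lemma 2.**

*(i) The relation $\mathsf H(x)\le y$ implies $y\ge0$. It is preserved by convex combinations and norm limits. It is also preserved by forming $(\sum_z P_z\otimes x_z,\sum_z P_z\otimes y_z)$, where $P_z\ge0$ and $\sum_z P_z=1$. If $p>1$, it implies $\mathsf H(sx)\le|s|^qy$. If $p=1$, it implies $\mathsf H(\pm x)\le0$.*

*(ii) $\|\cdot\|_n$ is a seminorm, and $\|X\|_n\le K_0\,n^{1/q}\max_{i,j}\|X_{ij}\|$ with $K_0$ independent of $n$. If $p>1$, then*
$$\|X\|_n^q=\inf\Big\{q\big\|\textstyle\sum_iy_i\big\|:\mathsf H(X_i)\le y_i\Big\}.$$

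*(iii) Let $(v,c)\in\mathcal V$ have size $r$, let $S\subset\{1,\dots,n\}$, and put $C_S=\sum_{i\in S}c^{(i)}$. For $R>0$, on $\mathcal H^{\otimes n}\otimes(\mathbb C^r)^{\otimes S}$,*
$$\pm\sum_{i\in S}X_i\cdot v^{(i)}\le R\|X\|_n\Big(\frac1q+\frac{C_S}{pR^p}\Big).\tag{2}$$

*Proof.* (i) The closure properties are immediate. The other claims follow from (V1). Use the tuple $(0,0)$ for $y\geq0$. For $p>1$, use the velocity $s|s|^{-q}v$ and the identity $(q-1)p=q$. For $p=1$, use the velocities $\pm tv$ with $t\to\infty$.

(ii) The defining set is convex and symmetric, and the last formula follows by scaling. If $a$ is a self-adjoint contraction, then $a=\frac{1+a}2-\frac{1-a}2$ and (V2) give $a\otimes v_j\le K(1+c)$. Hence $\mathsf H(x)\le1/p$ whenever all $\|x_j\|\le1/(pkK)$. Rescaling by (i) gives the bound.

(iii) If $X$ lies in the defining set, add the inequalities for the velocities $\pm v/R$ over $i\in S$, and use $y_i\ge0$. The general case follows by homogeneity. ∎

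**Lemma 3.**

*(i) $T_n$ is symmetric, vanishes on the diagonal, and satisfies the triangle inequality. It is unchanged when both arguments are multiplied by the same positive number, and*
$$T_n(\alpha+\alpha',\beta+\beta')\le\max\{T_n(\alpha,\beta),T_n(\alpha',\beta')\}.$$

*(ii) On states, $d_n\le T_n$.*

*(iii) Suppose that $\|\sum X_{ij}\otimes w_{ij}\|\le R\|X\|_n$ for all $X$. Let $G$ be the closure of $\sum D_j^{(i)}\otimes w_{ij}$, and let $U_s=e^{-\mathrm isG}$. For every positive functional $\omega$ on $B(\mathcal H^{\otimes n}\otimes\mathbb C^r)$, the restrictions of $\omega$ and $\omega(U_s^*\cdot U_s)$ to $M^{\otimes n}$ are at $T_n$-distance at most $R|s|$.*

*Proof.* (i) The last inequality follows by taking direct sums of plans. Only the triangle inequality needs more.

Let $(\pi_0,\pi_1,\Omega)$ and $(\pi_1',\pi_2',\Omega')$ be plans of ranges at most $R$ and $R'$, with the same middle marginal. On the direct sum of their Hilbert spaces, let $U$ be the unitary that exchanges $\pi_1(a)\Omega$ with $\pi_1'(a)\Omega'$ for all $a$, and fixes the orthogonal complement of these vectors. It commutes with $\pi_1\oplus\pi_1'$. Consecutive representations in the list
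$$\pi_0\oplus\pi_1',\qquad\pi_1\oplus\pi_1',\qquad U^*(\pi_1\oplus\pi_2')U$$
therefore satisfy (1), with $R$ and $R'$ respectively. The outer two, with the vector $\Omega\oplus0$, form the required plan of range at most $R+R'$.

(ii) Take $h=1+\varepsilon F$ in (1). By Lemma 2(ii), $\ell_n(h)=\varepsilon L_n(F)+O(\varepsilon^2)$. Evaluate in $\Omega$ and let $\varepsilon\downarrow0$.

(iii) The form identity $\mathrm i[G,h]=\sum\partial_{ij}h\otimes w_{ij}$ extends from the core $\mathcal D^{\odot n}\odot\mathbb C^r$ to the domain of $G$. Its right side lies between $\pm R\ell_n(h)h$. So for $\eta$ in that domain, the function $\phi(s)=\langle U_s\eta,hU_s\eta\rangle$ satisfies $|\phi'|\le R\ell_n(h)\phi$. By Gronwall's lemma, the representations $h\mapsto h$ and $h\mapsto U_s^*hU_s$ satisfy (1) with $R|s|$. Tensor them with $\ell^2$ and represent $\omega$ by a vector. ∎

## 4. Constructing flows by duality

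**Proposition 4.** *$W^{\rm dyn}\le W$.*

*Proof.* Assume $w:=W(\mu,\nu)^p/p<\infty$. Fix a large integer $R$, and put $N=R^3$ and $m=R^2$.

*Step 1: minimax.* Let $f=(f_0,\dots,f_N)$ range over tuples of self-adjoint elements of $M$ of norm at most $R$. Let $\mathbf m$ range over families of moves $(\alpha_l^\pm,J_l^\pm,E_l^\pm)$, $1\le l\le N$. Put $\sigma_l=\alpha_l^-+\alpha_l^+$ and
$$\Psi(f,\mathbf m)=\nu(f_N)-\mu(f_0)+\sum_{l=1}^N\Big[\frac{E_l^-+E_l^+}{pN}-\sigma_l(f_l-f_{l-1})-\frac{J_l^-(f_{l-1})+J_l^+(f_l)}N\Big].$$
Since moves form a cone, $\inf_{\mathbf m}\Psi=-\infty$ unless
$$J(g)+N\alpha(f_l-f_{l-1})\le E/p$$
for every move, every $l$, and both $g=f_{l-1}$ and $g=f_l$.

Suppose these inequalities hold. Applied to the tuples $(\pm e_j,c_j)$, they bound the commutator forms of $g$, so $g\in\mathrm{Lip}_1$. They then say that $\mathsf H(\partial g)\le-N(f_l-f_{l-1})$. By convexity, the affine interpolation of the $f_l$ is a subsolution. Thus $\sup_f\inf_{\mathbf m}\Psi\le w$.

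The function $\Psi$ is affine in each variable and weak* continuous in $f$, which ranges over a weak* compact convex set. By the Kneser–Fan minimax theorem, some $\mathbf m$ satisfies $\sup_f\Psi\le w+1/R$.

Put $\sigma_0=\mu$ and $\sigma_{N+1}=\nu$. For $l\in\mathbb Z$ define the move
$$(\alpha_l,J_l,E_l)=(\alpha_l^+,J_l^+,E_l^+)+(\alpha_{l+1}^-,J_{l+1}^-,E_{l+1}^-),$$
where undefined moves are zero. The coefficient of $f_l$ in $\Psi$ is $u_l=\sigma_{l+1}-\sigma_l-J_l/N$. Hence
$$\frac1{pN}\sum_lE_l+R\eta\le w+\frac1R,\qquad\text{where }\eta:=\sum_{l=0}^N\|u_l\|.\tag{3}$$

*Step 2: removing the errors.* Write $|u|$ for the sum of the positive and negative parts of a Hermitian functional $u$. For $l\in\mathbb Z$ set
$$\tau_l=\mu+\sum_{s=0}^N|u_s|+\frac1N\sum_{s<l}J_s .$$
For $0\le l\le N+1$, the functional $\tau_l-\sigma_l=\sum_s|u_s|-\sum_{0\le s<l}u_s$ is positive and has norm at most $2\eta$. The sequence $\tau_l$ is constant for $l\le0$ and for $l\ge N+1$. Every $\tau_l$ has mass $1+\eta$.

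*Step 3: smoothing in time.* Let $b_s=(m-|s|)_+/m^2$. Then $\sum_s b_s=1$ and $|b_s-b_{s+1}|\le m^{-2}$. Define
$$\rho_l=\sum_{s\in\mathbb Z}b_{l-s}\tau_s+m^{-2}\sum_{s=1}^N\tau_s,\qquad(\tilde\alpha_l,\tilde J_l,\tilde E_l)=\sum_sb_{l-s}(\alpha_s,J_s,E_s).$$
Then $\rho_{l+1}-\rho_l=\tilde J_l/N$. Moreover,
$$\tilde\alpha_l=\sum_{s=1}^N(b_{l-s}\alpha_s^++b_{l+1-s}\alpha_s^-)\le\sum_{s=1}^N\max(b_{l-s},b_{l+1-s})\,\tau_s ,$$
and the right side is dominated by both $\rho_l$ and $\rho_{l+1}$.

Traverse $\rho_{-m},\dots,\rho_{N+1+m}$ in $N'=N+1+2m$ equal time steps, and divide by the common mass $(1+\eta)(1+N/m^2)$. This gives a flow. By (3), its action is at most $(N'/N)^{p-1}p(w+1/R)$, and its endpoints are within $O(1/R)$ of $\mu$ and $\nu$. Let $R\to\infty$. ∎

## 5. From subsolutions to Lipschitz observables

Let $(P_z)_{z\in Z}$ be a finite measurement in $\mathrm{Lip}_1$, meaning $P_z\ge0$ and $\sum_zP_z=1$. A state $\mu$ gives the probability vector $\hat\mu=(\mu(P_z))_z$. For $\mathbf z\in Z^n$, put $P_{\mathbf z}=\bigotimes_iP_{z_i}$ and $\lambda_{\mathbf z}=\frac1n\sum_i\delta_{z_i}$. For a continuous function $\psi$ on $\mathbb R^Z$, define the Bernstein observable
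$$\mathsf B_n\psi=\sum_{\mathbf z\in Z^n}\psi(\lambda_{\mathbf z})P_{\mathbf z}.$$
The map $\mathsf B_n$ is positive and unital, and depends only on the values of $\psi$ at probability vectors.

When a site $i$ is fixed, $\mathbf z'$ denotes the outcomes at the other sites, and $\lambda_{\mathbf z'}=\frac1n\sum_{l\ne i}\delta_{z_l}$. All error terms below are in operator norm and are uniform in $i$.

**Lemma 5.**

*(i) $\mathsf B_n(\psi\psi')-\mathsf B_n\psi\,\mathsf B_n\psi'\to0$, and $[\mathsf B_n\psi,x^{(i)}]\to0$ for $x\in B(\mathcal H)$.*

*(ii) If $(\mu_n)$ is $\mu$-chaotic, then $\mu_n(\mathsf B_n\psi)\to\psi(\hat\mu)$.*

*(iii) If $\psi$ is real and smooth, with partial derivatives $\psi_z$, then*
$$\begin{aligned}n\,\partial_i\mathsf B_n\psi&=\sum_{\mathbf z'}P_{\mathbf z'}\otimes\sum_z\psi_z(\lambda_{\mathbf z'})\,\partial P_z+O(1/n)\\&=\sum_z\mathsf B_n(\psi_z)(\partial P_z)^{(i)}+O(1/n).\end{aligned}$$

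*Proof.* For a monomial $\psi(\lambda)=\lambda(z_1)\cdots\lambda(z_m)$, expand and discard the terms with a repeated site. This gives
$$\mathsf B_n\psi=\bar P_{z_1}\cdots\bar P_{z_m}+O(1/n).\tag{4}$$
Parts (i) and (ii) follow for polynomials, and then in general by uniform approximation.

For (iii), start from
$$\partial_i\mathsf B_n\psi=\sum_{\mathbf z'}P_{\mathbf z'}\otimes\sum_z\psi(\lambda_{\mathbf z'}+\delta_z/n)\,\partial P_z .$$
Apply Taylor's formula and use $\sum_z\partial P_z=0$. The second equality follows from $\psi_z(\lambda_{\mathbf z'})=\psi_z(\lambda_{\mathbf z})+O(1/n)$. ∎

The next proposition turns a time-dependent subsolution into a single observable on many copies. The observable measures all the copies and reads off from the outcome how far along the subsolution the state has moved.

**Proposition 6.** *If $0<w<W(\mu,\nu)$, there are a measurement and a smooth real function $\Phi$ such that*
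$$\Phi(\hat\nu)-\Phi(\hat\mu)>w,\qquad\limsup_n\,n^{1/p}L_n(\mathsf B_n\Phi)\le1 .$$

*Proof.* Choose a subsolution with $\nu(f_1)-\mu(f_0)=u^p/p$ and $u>w$. By Lemma 2(i), $\dot f_t\le0$. The $f_t$ lie in the span of finitely many contractions $a_1,\dots,a_m\in\mathrm{Lip}_1$. Use the measurement with elements $(1\pm a_l)/(2m)$, and write
$$f_t=\sum_z\phi_t(z)P_z$$
with $\phi_t\in\mathbb R^Z$ continuous and piecewise affine.

If $p=1$, take $\Phi(\lambda)=\lambda\cdot\phi_1$. Then $\mathsf B_n\Phi=\bar f_1$, and the claims follow from $\mathsf H(\partial f_1)\le0$ and $f_1\le f_0$.

Now let $p>1$. Put $g_t(z)=\phi_t(z)-\mu(f_0)-tu^p/p$. Since $f_t$ decreases,
$$\hat\mu\cdot g_t\le-tu^p/p,\qquad\hat\nu\cdot g_t\ge(1-t)u^p/p .$$
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-\varepsilon]$ and to $1$ on $[\varepsilon,\infty)$. Define
$$\Theta(\lambda)=\int_0^1\chi(\lambda\cdot g_t)\,dt,\qquad\Phi=u\,\Theta .$$
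Then $\Theta(\hat\nu)-\Theta(\hat\mu)\ge1-2p\varepsilon/u^p$. This gives the first claim for small $\varepsilon$.

For the second claim, set
$$a(\lambda)=\int_0^1\chi'(\lambda\cdot g_t)\,dt,\qquad b_z(\lambda)=-\int_0^1\chi'(\lambda\cdot g_t)\,\dot\phi_t(z)\,dt,\qquad b(\lambda)=\sum_z\lambda(z)b_z(\lambda).$$
We have $\sum_z\Theta_z(\lambda)\partial P_z=\int\chi'(\lambda\cdot g_t)\,\partial f_t\,dt$. Average the relation $\mathsf H(\partial f_t)\le-\dot f_t$ against the probability measure $\chi'(\lambda\cdot g_t)\,dt/a(\lambda)$, and rescale by $a(\lambda)$. This yields
$$\mathsf H\Big(\sum_z\Theta_z(\lambda)\,\partial P_z\Big)\le a(\lambda)^{q-1}\sum_zb_z(\lambda)P_z ,$$
which is also trivially true when $a(\lambda)=0$. By Lemmas 2(i) and 5(iii), we can therefore write $n\,\partial_i\mathsf B_n\Theta=X_i+O(1/n)$, where
$$\mathsf H(X_i)\le Y_i:=\sum_{\mathbf z}a(\lambda_{\mathbf z'})^{q-1}\,b_{z_i}(\lambda_{\mathbf z'})\,P_{\mathbf z}.$$
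By uniform continuity, $\frac1n\sum_iY_i=\mathsf B_n(a^{q-1}b)+o(1)$.

For every probability vector $\lambda$,
$$b(\lambda)+a(\lambda)\frac{u^p}p=-\int_0^1\frac d{dt}\chi(\lambda\cdot g_t)\,dt\le1 .$$
If $b(\lambda)>0$, the weighted arithmetic–geometric mean inequality gives $(qb)^{1/q}(au^p)^{1/p}\le1$. So $qa^{q-1}b\le u^{-q}$ at all probability vectors. Since $Y_i\ge0$, it follows that $q\|\sum_iY_i\|\le n(u^{-q}+o(1))$. By Lemma 2(ii),
$$L_n(\mathsf B_n\Theta)\le n^{1/q-1}(1/u+o(1))+O(n^{1/q-2}).$$
As $1/q-1=-1/p$, this is the second claim. ∎

## 6. From flows to transport plans

**Proposition 7.** *Let $(\rho_t)$ be a flow of length $\mathcal L$.*

*(i) For $F\in\mathrm{Lip}_n$, we have $|\rho_1^{\otimes n}(F)-\rho_0^{\otimes n}(F)|\le n^{1/p}\mathcal L\,L_n(F)$.*

*(ii) For every $\varepsilon>0$ there are positive functionals $\theta_n,\theta_n'$, whose masses are equal and exponentially small in $n$, such that*
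$$T_n(\rho_0^{\otimes n}+\theta_n,\ \rho_1^{\otimes n}+\theta_n')\le n^{1/p}(\mathcal L+\varepsilon).$$

*Proof.* Consider one piece of the flow, with move $(\alpha,J,E)$ given by $v,c,\xi$. Put $\beta_t=\rho_t-\alpha\ge0$ and $R=n^{1/p}(E^{1/p}+\varepsilon)$. For $S\subset\{1,\dots,n\}$, put
$$\xi_S=\xi^{\otimes S},\qquad G_S=\sum_{i\in S}\sum_jD_j^{(i)}\otimes v_j^{(i)}.$$
Expanding the tensor powers gives
$$\rho_t^{\otimes n}=\sum_S\alpha^{\otimes S}\otimes\beta_t^{\otimes S^c},\qquad\frac d{dt}\rho_t^{\otimes n}=\sum_SJ[G_S,\xi_S]\otimes\beta_t^{\otimes S^c}.\tag{5}$$
Extend $\beta_t$ to a positive functional on $B(\mathcal H)$, and let $\omega_S=\langle\xi_S,\cdot\,\xi_S\rangle\otimes\beta_t^{\otimes S^c}$. Then $\sum_S\omega_S(1)=1$ and $\sum_S\omega_S(C_S)=nE$.

(i) The $S$-term of the derivative in (5), evaluated at $F$, equals $\omega_S(\sum_{i\in S}\partial_iF\cdot v^{(i)})$. Indeed, this holds by the definition of $\partial_iF$ when $\beta_t$ is a finite sum of vector functionals from $\mathcal D$, and in general by norm continuity. Now (2) gives $|\frac d{dt}\rho_t^{\otimes n}(F)|\le RL_n(F)$. Integrate over all pieces and let $\varepsilon\downarrow0$.

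(ii) *Cutting off the energy.* Let $\Pi_S$ be the spectral projection of $C_S$ for $[0,R^p]$, and let $G_S'=\Pi_SG_S\Pi_S$. By (2), the matrices $w_{ij}=\Pi_Sv_j^{(i)}\Pi_S$ for $i\in S$, with $w_{ij}=0$ otherwise, satisfy the hypothesis of Lemma 3(iii). Define a state on $M^{\otimes n}$ by
$$\varphi_{t,s}(F)=\sum_S\omega_S\big(e^{\mathrm isG_S'}Fe^{-\mathrm isG_S'}\big).$$
By Lemma 3, for $s\geq0$,
$$T_n(\rho_t^{\otimes n},\varphi_{t,s})\le Rs .\tag{6}$$

*The error caused by the cutoff.* The norm derivative of $\varphi_{t,s}$ at $s=0$ is the second sum in (5), with $G_S'$ in place of $G_S$. Put $b=\beta_t(1)=1-\|\xi\|^2$. The two sums differ in norm by at most
$$\Delta_n=2\sum_Sb^{n-|S|}\,\|\xi_S\|\,\|(G_S-G_S')\xi_S\| .$$

Let $Q_S$ be the spectral projection of $C_S$ for $(R^p-\|c\|,\infty)$. For $i\in S$ we have $\Pi_S^\perp\le Q_{S\setminus i}$, and $Q_{S\setminus i}$ does not act on site $i$. Using $v-\Pi v\Pi=\Pi^\perp v+\Pi v\Pi^\perp$, we obtain
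$$\|(G_S-G_S')\xi_S\|\le K_1\sum_{i\in S}\|Q_{S\setminus i}\,\xi_{S\setminus i}\|,\qquad K_1=2\sum_j\|v_j\|\,\|D_j\xi\| .$$
For each $i$, apply the Cauchy–Schwarz inequality to the sum over $S\setminus i$, using $\|\xi\|\le1$. This gives
$$\Delta_n\le2K_1n\;\mathbb P\big(Y_1+\dots+Y_{n-1}>R^p-\|c\|\big)^{1/2}.$$
Here the $Y_l$ are independent, and their common law is the spectral measure of $c$ in $\xi$ plus $b\delta_0$. They are bounded with mean $E$, while $R^p/n$ is a constant larger than $E$. By Hoeffding's inequality, $\Delta_n$ is exponentially small.

The curves $s\mapsto e^{-\mathrm isG_S'}\xi_S$ are $C^1$ and do not depend on $t$. So for fixed $n$, uniformly on the piece,
$$\|\varphi_{t,s}-\rho_{t+s}^{\otimes n}\|\le s\Delta_n+o(s).\tag{7}$$

*Gluing.* Choose a partition $0=t_0<\dots<t_N=1$ refining the pieces of the flow. Put
$$\varphi_l=\varphi_{t_l,\,t_{l+1}-t_l},\qquad u_l=\varphi_l-\rho_{t_{l+1}}^{\otimes n}.$$
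If the partition is fine enough, depending on $n$, then $\sum_l\|u_l\|$ is exponentially small by (7). The functionals
$$\vartheta_l=\sum_{l'}|u_{l'}|+\sum_{l'<l}u_{l'}$$
are positive and have mass $\sum_{l'}\|u_{l'}\|$. They satisfy $\varphi_l+\vartheta_l=\rho_{t_{l+1}}^{\otimes n}+\vartheta_{l+1}$. Thus (6) and Lemma 3(i) give
$$T_n\big(\rho_{t_l}^{\otimes n}+\vartheta_l,\ \rho_{t_{l+1}}^{\otimes n}+\vartheta_{l+1}\big)\le n^{1/p}\int_{t_l}^{t_{l+1}}(E_t^{1/p}+\varepsilon)\,dt .$$
Sum over $l$, and take $\theta_n=\vartheta_0$ and $\theta_n'=\vartheta_N$. ∎

## 7. Proof of Theorem 1

**Parts (a) and (b).** Proposition 6 and Lemma 5(ii) show that, for all chaotic sequences,
$$W\le\liminf_nn^{-1/p}d_n(\mu_n,\nu_n).\tag{8}$$
Next apply Proposition 7(i), with $n$ and $F$ fixed, to flows whose endpoints tend to $\mu$ and $\nu$. Together with Proposition 4, this gives
$$n^{-1/p}d_n(\mu^{\otimes n},\nu^{\otimes n})\le W^{\rm dyn}\le W .$$
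These inequalities prove (a) and (b).

**Part (c).** The lower bound follows from (8) and Lemma 3(ii). If $W<\infty$, choose flows $\rho^m$ of length at most $W+1/m$, with endpoints within $1/m$ of $\mu$ and $\nu$. Apply Proposition 7(ii) with $\varepsilon=1/m$, normalize, and let $m=m(n)\to\infty$ slowly enough. We obtain states with
$$T_n(\mu_n,\nu_n)\le n^{1/p}(W+2/m),\qquad \|\mu_n-(\rho_0^m)^{\otimes n}\|+\|\nu_n-(\rho_1^m)^{\otimes n}\|\to0 .$$
These sequences are chaotic, because $\bar f$ has variance at most $\|f\|^2/n$ in any product state.

**Part (d), below the threshold.** Let $r<w<W$. Take $\Phi$ from Proposition 6, normalized so that $\Phi(\hat\mu)=0$. Fix $s>0$ and put $h_n=\mathsf B_n(e^{s\Phi})$.

By Lemma 5(i), $(\mathsf B_n)$ is a homomorphism modulo null sequences, so $h_n^{-1/2}=\mathsf B_n(e^{-s\Phi/2})+o(1)$. Lemma 5 then gives
$$n\,h_n^{-1/2}(\partial_ih_n)h_n^{-1/2}=sn\,\partial_i\mathsf B_n\Phi+o(1).$$
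By Lemma 2(ii), $\limsup n^{1/p}\ell_n(h_n)\le s$. Also $\mu^{\otimes n}(h_n)\to1$. So if $T_n(\mu^{\otimes n},\nu_n)\le rn^{1/p}$, then (1) gives $\limsup\nu_n(h_n)\le e^{sr}$.

Choose a continuous function $0\le\psi\le1$ with $\psi(\hat\nu)=1$ that vanishes where $\Phi\le w$. Then $\psi\le e^{s(\Phi-w)}$, so $\limsup\nu_n(\mathsf B_n\psi)\le e^{s(r-w)}$ for every $s>0$. Thus $\nu_n(\mathsf B_n\psi)\to0$, whereas $\nu^{\otimes n}(\mathsf B_n\psi)\to1$. Hence $\mathrm{err}_n(r)\to1$.

**Part (d), above the threshold.** Fix $\varepsilon>0$. We first find a faithful state $\mu'$ with
$$T_n(\mu^{\otimes n},\mu'^{\otimes n})\le\varepsilon n^{1/p}\quad\text{for all }n.\tag{9}$$
Suppose the support projection $P$ of $\mu$ is not $1$. Then $P$ is not scalar, so it fails to commute with some group $e^{-\mathrm isD_j}$. Hence there are arbitrarily small $s$ and $\eta\in P\mathcal H$ with $\eta'=e^{-\mathrm isD_j}\eta\notin P\mathcal H$. Since $\dim M<\infty$, we can scale $\eta$ so that its vector functional satisfies $\omega_\eta\le\mu/2$ on $M$.

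The state $\mu_1=\mu-\omega_\eta+\omega_{\eta'}$ has strictly larger support than $\mu$. Expand the tensor powers as in (5), and apply Lemma 3(iii) to $\sum_{i\in S}D_j^{(i)}$, using (2) for the tuple $(e_j,c_j)$. This gives $T_n(\mu^{\otimes n},\mu_1^{\otimes n})\le|s|(nc_j)^{1/p}$. At most $\dim M$ repetitions prove (9).

Choose $\nu'$ in the same way. By (b) and Lemma 3(ii), $W(\mu,\mu')\le\varepsilon$ and $W(\nu,\nu')\le\varepsilon$.

Next we obtain flows with exact endpoints. The fluxes of moves form a real vector space. By (V3), its annihilator in the self-adjoint part of $M$ consists of the scalars. So there are moves $(\alpha_a,J_a,E_a)$ whose fluxes form a basis of the Hermitian functionals vanishing at $1$. For $\delta>0$ and real numbers $s_a$,
$$\Big(\delta\sum_a\alpha_a,\ \sum_as_aJ_a,\ \delta^{1-p}\sum_a|s_a|^pE_a\Big)$$
is a move. Hence every segment between faithful states is a flow, and $W<\infty$. Moreover, the segment from a fixed faithful state to a nearby state has length at most a constant times their norm distance. Attach such segments to the flows provided by (a). We get a flow from $\mu'$ to $\nu'$ of length at most $W+3\varepsilon$.

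Proposition 7(ii), (9) and Lemma 3(i) now give a plan $(\pi_0,\pi_1,\Omega)$ from $\mu^{\otimes n}+\theta_n$ to $\nu^{\otimes n}+\theta_n'$, of range at most $(W+7\varepsilon)n^{1/p}$. By the commutant Radon–Nikodym theorem, there is $0\le A\le1$ commuting with $\pi_0$ such that $A\Omega$ induces $\mu^{\otimes n}$. Since $(1-A)^2\le1-A^2$, we have $\|\Omega-A\Omega\|^2\le\theta_n(1)$. Replacing $\Omega$ by $A\Omega$ keeps the range and makes the first marginal exact. It changes the second marginal by an exponentially small amount. ∎

## 8. Examples and consequences

### 8.1 The classical distances

Let $X$ be a closed connected Riemannian manifold. Let $M=L^\infty(X)$ act on differential forms, let $D=d+d^*$, and take $\mathcal V=\mathcal V_p$.

Then $\mathrm{Lip}_n$ consists of the real Lipschitz functions on $X^n$. Pointwise, the $\partial_iF$ act on different tensor factors and have eigenvalues $\pm|\nabla_iF|$. By Young's inequality and $\ell^p$–$\ell^q$ duality, $L_n$ is the Lipschitz constant for the $\ell^p$ product metric. Also $\ell_n(h)=L_n(\log h)$.

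*The distance $T_n$ is the classical $W_\infty$.* A coupling supported on pairs at distance at most $R$ gives a plan of range at most $R$ on its $L^2$ space. Conversely, let $A$ be closed. Apply (1) to $h=e^{s\,\mathrm{dist}(\cdot,A)}$ and let $s\to\infty$. This gives $\pi_0(1_A)\le\pi_1(1_{A^R})$, where $A^R$ is the closed $R$-neighbourhood of $A$. So $\alpha(A)\le\beta(A^R)$, and Strassen's theorem supplies the coupling.

*The distance $W$ is the classical $W_p$.* Here $d_n$ is the classical $W_1$ for the product metric, so product couplings and Theorem 1(b) give $W\le W_p$. For the converse, let $\phi,\psi$ be optimal Kantorovich potentials. Under any coupling of $\mu^{\otimes n}$ and $\nu^{\otimes n}$,
$$\frac1n\sum_i\mathrm{dist}(x_i,y_i)^p\ge\frac1n\sum_i\big(\psi(y_i)-\phi(x_i)\big),$$
and the right side tends to $W_p^p$ in probability.

### 8.2 Connes' distance and the quantum $W_1$ distance

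Take $k=1$, $p=1$ and $\mathcal V_1$. Then $L_n(F)=\max_i\|[D^{(i)},F]\|$. Constant subsolutions give $W\ge d_1$, and Lemma 2(i) gives $W\le d_1$. So $W$ is Connes' distance, computed on the full Lipschitz algebra. Parts (c) and (d) of Theorem 1 are therefore a Monge–Kantorovich formula for it. This is an asymptotic answer to the question in [11]. The energies $\mathcal V_p$ extend Connes' distance to every order.

The quantum $W_1$ distance on qudits is dual to the seminorm $2\max_s\mathrm{dist}(f,N_s')$, where $N_s$ is the algebra of site $s$ [10]. Arveson's distance formula states that $2\,\mathrm{dist}(f,N_s')=\|\mathrm{ad}f|_{N_s}\|_{cb}$; see [24, §2]. Hence this seminorm is $\|[D,f]\|$, where $D$ is the direct sum of a dense sequence of self-adjoint contractions in each of the algebras $N_s\otimes M_m(\mathbb C)$. So all of Theorem 1 applies to the quantum $W_1$ distance.

### 8.3 The quadratic distance of a spectral triple

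Let $p=2$. Let $\mathcal V$ consist of all $(v,c)$ such that $x\cdot v\le\frac12\sum_jx_j^2+\frac12c$ for all operator tuples $x$. Conditions (V1)–(V3) are immediate. We claim that
$$\mathsf H(x)\le y\iff\tfrac12\textstyle\sum_jx_j^2\le y .$$
To see the forward implication, take $v_j=\frac s2(|0\rangle\langle j|+|j\rangle\langle0|)$ and $c=s^2(1-|0\rangle\langle0|)$ on $\mathbb C^{k+1}$. By a Schur complement, the defining inequality for this tuple and $y\ge0$ reads
$$y\ge\frac{s^2}4\sum_jx_j\,(y+s^2/2)^{-1}x_j .$$
So the tuple belongs to $\mathcal V$, and letting $s\to\infty$ proves the claim. In particular, $L_n(F)^2=\|\sum_{i,j}(\partial_{ij}F)^2\|$.

Now let $k=1$. Let $\gamma$ be a grading that commutes with $M$ and anticommutes with $D$. The usual $n$-fold product has Dirac operator
$$D_{[n]}=\sum_i\Gamma_iD^{(i)},\qquad\Gamma_i=\gamma^{(1)}\cdots\gamma^{(i-1)}.$$
Let $d_{[n]}$ be its Connes distance, computed on the algebraic tensor power of the Lipschitz algebra.

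**Theorem 8.** *For all normal states $\mu,\nu$,*
$$\lim_n\frac{d_{[n]}(\mu^{\otimes n},\nu^{\otimes n})^2}{n}=W(\mu,\nu)^2=2\sup\Big\{\nu(f_1)-\mu(f_0):\ \dot f_t+\tfrac12\big|[D,f_t]\big|^2\le0\Big\}.$$

*Proof.* Put $A=\mathrm i[D_{[n]},F]=\sum_i\Gamma_i\partial_iF$. Conjugation by $\gamma^{(i)}$ changes the sign of the $i$-th term only. Averaging $A^2$ over the group generated by these conjugations gives $\sum_i(\partial_iF)^2$. Hence $\|A\|\ge L_n(F)$ and $d_{[n]}\le d_n$.

Conversely, let $F=\mathsf B_n\Phi$ be as in Proposition 6, and put $b_z=\mathsf B_n(\Phi_z)$. By Lemma 5(iii),
$$\sqrt n\,A=\sum_zb_z\Xi_z+o(1),\qquad \Xi_z=n^{-1/2}\sum_i\Gamma_i(\partial P_z)^{(i)} .$$
Summands at different sites anticommute, so
$$\{\Xi_z,\Xi_{z'}\}=\frac1n\sum_i\{\partial P_z,\partial P_{z'}\}^{(i)} .$$
In particular the $\Xi_z$ are uniformly bounded. Since $[\bar P_{z'},\Xi_z]=O(n^{-1/2})$, formula (4) shows that the $b_z$ asymptotically commute with the $\Xi_{z'}$, as well as with each other. Therefore
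$$nA^2=\tfrac12\sum_{z,z'}b_zb_{z'}\{\Xi_z,\Xi_{z'}\}+o(1)=n\sum_i(\partial_iF)^2+o(1).$$
Thus $\limsup\sqrt n\,\|A\|\le1$, and (8) holds for $d_{[n]}$. Theorem 1(b) finishes the proof. ∎

D'Andrea [25] asked whether Connes' distance satisfies the Pythagoras equality for pure states in every product of unital spectral triples.

**Corollary 9.** *The Pythagoras equality fails for pure states, even for finite-dimensional commutative unital spectral triples.*

*Proof.* Let $M=\mathbb C^3$ act diagonally on $\mathbb C^3$. Let $D$ be the adjacency matrix of the path $1-2-3$, and let $\gamma=\mathrm{diag}(1,-1,1)$. Then
$$\|\partial f\|^2=(f(2)-f(1))^2+(f(3)-f(2))^2,$$
so $d_{[1]}(\delta_1,\delta_3)=\sqrt2$. By induction, the Pythagoras equality would give $d_{[n]}(\delta_1^{\otimes n},\delta_3^{\otimes n})=\sqrt{2n}$, and hence $W(\delta_1,\delta_3)=\sqrt2$.

Take $f=\mathrm{diag}(0,1,2)$. The matrix
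$$(\partial f)^2=\begin{pmatrix}1&0&-1\\0&2&0\\-1&0&1\end{pmatrix}$$
is bounded above by both $2$ and $\frac32+f$. Whenever $(\partial f)^2\le y\in M$, every move satisfies $J(f)^2\le E\,\alpha(y)$. So along any flow, $x_t=\rho_t(f)$ satisfies $\dot x_t^2\le E_t\min(2,\frac32+x_t)$. By Theorem 1(a),
$$W(\delta_1,\delta_3)\ge\int_0^2\min\big(2,\tfrac32+x\big)^{-1/2}dx>\sqrt2 .\qquad∎$$

### 8.4 The Carlen–Maas and Maas metrics

Let $\dim\mathcal H<\infty$ and $p=2$. Let the operators $D$ be the real and imaginary parts of jump operators $V_j=D_j'+\mathrm iD_j''$. Assume that only scalars in $M$ satisfy $\partial f=0$.

Let $\Lambda_j(s,t)=t\varphi_j(s/t)$, where $\varphi_j:(0,\infty)\to(0,\infty)$ is operator monotone. Write a tuple as $x=(x_j',x_j'')_j$, and put $z_j=x_j'+\mathrm ix_j''$. For a positive matrix $\tau$ with eigenvalues $s_a$, define in an eigenbasis
$$Q_\tau(x)=\sum_{j,a,b}\Lambda_j(s_a,s_b)\,|(z_j)_{ab}|^2 .$$
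For a state $\rho$ on $M^{\otimes n}$, put
$$\mathsf g^{(n)}_\rho(F)=\max\Big\{\sum_iQ_\tau(\partial_iF):\ \tau\text{ a density matrix inducing }\rho\Big\}.$$
We consider two cases.

* **Quantum Markov semigroups.** Let $M=B(\mathcal H)$. Take $\Lambda_j$ to be the logarithmic mean of $e^{\omega_j/2}s$ and $e^{-\omega_j/2}t$, where the $\omega_j$ are the Bohr frequencies of an ergodic semigroup with detailed balance. Then $\mathsf g^{(n)}$ is the Carlen–Maas cometric of its $n$-th tensor power [14]. Other means give other metrics of [15, 16].

* **Reversible Markov chains** with rates $q_{ab}$. Let $M$ be the diagonal algebra. For each $a\ne b$ with $q_{ab}>0$, take the jump $|a\rangle\langle b|$, with $\Lambda_{ab}$ half the logarithmic mean of $q_{ab}s$ and $q_{ba}t$. The function $\tau\mapsto Q_\tau(\partial_iF)$ is concave and invariant under tensor products of diagonal unitaries. So the maximum is attained at a diagonal $\tau$, and $\mathsf g^{(n)}$ is Maas's cometric for the product chain [13].

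In either case, let $\mathcal W_n$ be the Riemannian distance with cometric $\mathsf g^{(n)}$ on the faithful states of $M^{\otimes n}$.

**Theorem 10.** *There is a kinetic energy for which $L_n(F)^2=\max_\rho\mathsf g_\rho^{(n)}(F)$, and $W=\mathcal W_1$ on faithful states. Consequently, for faithful $\mu,\nu$,*
$$\mathcal W_1(\mu,\nu)=\lim_n\frac{d_n(\mu^{\otimes n},\nu^{\otimes n})}{\sqrt n}.$$
*Plans of range $r\sqrt n$ transport $\mu^{\otimes n}$ to $\nu^{\otimes n}$ with exponentially small error if $r>\mathcal W_1(\mu,\nu)$. If $r<\mathcal W_1(\mu,\nu)$, the error tends to $1$.*

*Proof.* Define $Q^*_\tau(v)$ in the same way as $Q_\tau$, using $\Lambda_j^*(s,t)=st/\Lambda_j(s,t)$ and $u_j=v_j'-\mathrm iv_j''$. The function $s/\varphi_j(s)$ is again operator monotone. By joint concavity of operator connections [26], $Q_\tau$ and $Q_\tau^*$ are concave in $\tau$. They are also continuous, nonnegative and positively homogeneous in $\tau$, hence monotone. Set
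$$\mathcal V=\{(v,c):\ Q^*_\tau(v)\le\mathrm{tr}(\tau c)\text{ for all }\tau\ge0\}.$$

Let $\xi=\sum_a\sqrt{s_a}\,|a\rangle\otimes|a\rangle$ be a Schmidt decomposition, with reduced matrices $\tau$ and $\tau'$. Then
$$\langle\xi,(x\cdot v)\xi\rangle=\mathrm{Re}\sum_{j,a,b}\sqrt{s_as_b}\,(z_j)_{ab}(u_j)_{ab}\le\tfrac12Q_\tau(x)+\tfrac12Q^*_{\tau'}(v).\tag{10}$$
Taking scalar $x$ gives (V2), while (V1) and (V3) are clear.

For invertible $\tau$, equality holds in (10) for the choice
$$(u_j)_{ab}=\Lambda_j(s_a,s_b)\,\overline{(z_j)_{ab}}\big/\sqrt{s_as_b}.$$
A supporting hyperplane at $\tau'$ then gives $c$ with $(v,c)\in\mathcal V$ and $\mathrm{tr}(\tau'c)=Q^*_{\tau'}(v)$. Hence, on finite-dimensional spaces,
$$\mathsf H(x)\le y\iff\tfrac12Q_\tau(x)\le\mathrm{tr}(\tau y)\ \text{ for all }\tau\ge0 .$$
The function $\tau\mapsto Q_\tau(x)$ is the infimum of its linear majorants. So Lemma 2(ii) and the minimax theorem give the formula for $L_n$.

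Let $|\dot\rho_t|$ denote Riemannian speed. For a subsolution $f$ and a smooth curve of faithful states,
$$\frac d{dt}\rho_t(f_t)\le\dot\rho_t(f_t)-\tfrac12\mathsf g^{(1)}_{\rho_t}(f_t)\le\tfrac12|\dot\rho_t|^2 .$$
Thus $W\le\mathcal W_1$.

Conversely, along a flow, (10) and monotonicity give $\dot\rho_t(f)\le\frac12\mathsf g^{(1)}_{\rho_t}(f)+\frac12E_t$ for all $f$. This means $|\dot\rho_t|^2\le E_t$. Any flow can be made faithful by mixing in a small multiple of a fixed faithful state, without increasing its action. Continuity of $\mathcal W_1$ now gives $\mathcal W_1\le W^{\rm dyn}=W$. The remaining assertions are parts (b) and (d) of Theorem 1. ∎

Finally, take the logarithmic means. Let $\mathcal P_t$ be the quantum or classical semigroup, let $\sigma$ be its invariant state, and let $\mathrm{Ent}$ denote relative entropy. Part (i) below relates entropic Ricci curvature to coarse curvature, meaning Lipschitz contraction as in [27]. Part (ii) is an analogue of Gozlan's theorem [20].

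**Corollary 11.** *Let $\kappa\in\mathbb R$ and $C>0$.*

*(i) Every tensor power $\mathcal P_t^{\otimes n}$ has entropic Ricci curvature at least $\kappa$ if and only if*
$$L_n(\mathcal P_t^{\otimes n}F)\le e^{-\kappa t}L_n(F)\quad\text{for all }n,\ F\text{ and }t\ge0 .$$
*For a Markov chain, both are equivalent to the chain itself having entropic Ricci curvature at least $\kappa$.*

*(ii) Talagrand's inequality $\mathcal W_n(\rho,\sigma^{\otimes n})^2\le2C\,\mathrm{Ent}(\rho\|\sigma^{\otimes n})$ holds for all $n$ and all faithful $\rho$ if and only if*
$$\mathrm{tr}\exp(F+\log\sigma^{\otimes n})\le\exp\big(\sigma^{\otimes n}(F)+\tfrac C2L_n(F)^2\big)\quad\text{for all }n\text{ and }F .$$

*Proof.* Theorem 10, applied to the $n$-th tensor power, gives
$$d_n(\rho,\rho')\le\mathcal W_n(\rho,\rho')=\lim_mm^{-1/2}d_{nm}(\rho^{\otimes m},\rho'^{\otimes m}).\tag{11}$$

(i) By [15, 28], the curvature bound for the $n$-th power is equivalent to the gradient estimate
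$$\mathsf g^{(n)}_\rho(\mathcal P_t^{\otimes n}F)\le e^{-2\kappa t}\,\mathsf g^{(n)}_{\rho\circ\mathcal P_t^{\otimes n}}(F).$$
Maximizing over $\rho$ gives the contraction of $L_n$. Conversely, contraction of all the $L_n$ gives contraction of all the $d_n$. By (11), the map $\rho\mapsto\rho\circ\mathcal P_t^{\otimes n}$ is then $e^{-\kappa t}$-Lipschitz for $\mathcal W_n$. So the adjoint of its differential has norm at most $e^{-\kappa t}$, which is the gradient estimate. For Markov chains, entropic curvature bounds pass to products [29].

(ii) By the Gibbs variational principle, the exponential bound is equivalent to
$$\rho(F)-\sigma^{\otimes n}(F)\le\mathrm{Ent}(\rho\|\sigma^{\otimes n})+\tfrac C2L_n(F)^2\quad\text{for all }\rho,F.$$
Optimizing over multiples of $F$ turns this into $d_n(\rho,\sigma^{\otimes n})^2\le2C\,\mathrm{Ent}(\rho\|\sigma^{\otimes n})$; this is the argument of Bobkov and Götze. Talagrand's inequality implies the last inequality, by (11). Conversely, apply the last inequality to $\rho^{\otimes m}$, and use additivity of relative entropy and the limit in (11). ∎
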